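\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ddef}[thm]{Definition}
\newtheorem*{propA}{Proposition A}

\def\De{\Delta}
\def\k{\mathbf k}
\def\Z{\mathbb Z}
\def\hz{\hat 0}
\def\ho{\hat 1}
\def\tb{\tilde\beta}

\begin{document}

\title[Lattices in Cohen-Macaulay posets]{On the Homology of Lattices in
Sequentially Cohen-Macaulay Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask how much homology a lattice can have if it is a subposet of a given
finite lattice $P$. First, the total homology of the intervals of a lattice is
shown to be submultiplicative under order embeddings into products. Second, the
truncations of $P$ are shown to be extremal up to a factor quadratic in the
length of $P$. They are sequentially Cohen-Macaulay whenever $P$ is. Third, we
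find the exact maximum when $P$ is shellable and flag-transitive. For subsets of
an $n$-set it has order $3^n/n$, and for subspaces of $\mathbb F_q^n$ it is
$q^{\binom n2}$. Finally, an appendix gives a counterexample to the homotopy
version of Walker's rank-selection theorem.
\end{abstract}

\section{Introduction}\label{intro}

Bj\"orner, Wachs and Welker \cite{bww} showed that a sequentially homotopy
Cohen-Macaulay poset has the homotopy type of a wedge of spheres, and that the
class of such posets is closed under products and truncation. This paper is
about the number of spheres. We show that products and truncations account for
the largest homology that \emph{any} lattice inside a given one can have.

The background is Stanley's question of how large the M\"obius number of a
poset, or of a lattice, with $n$ elements can be. Ziegler \cite{z} answered it
for posets, and Kozlov \cite{ko} treated the sum of the Betti numbers. For
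lattices, subspace lattices show that $n^{2-\varepsilon}$ can be exceeded (see
\cite{z,gmpst}), and one would like a polynomial upper bound. \emph{We do not
prove such a bound for all lattices.} What we solve is the relative problem, in
which the lattice is required to lie in a given ambient lattice.

The relative problem was studied by Sagan, Yeh and Ziegler \cite{syz}. They
maximized the absolute value of the M\"obius number over three classes of
subposets of the Boolean lattice $B_n$: order ideals, intervals of ranks, and
arbitrary rank-selections. The maxima occur at the lower half, the middle third,
and every other rank, respectively. They also showed that among order ideals of
the subspace lattice $B_n(q)$ the whole lattice is extremal. The Betti number
version for order ideals of $B_n$ is due to Bj\"orner and Kalai \cite{bk}. Order
ideals and intervals of ranks become lattices when bounds are attached. We
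extend the results on these two classes to all lattices, and to Betti numbers.

All posets are finite, and homology has coefficients in a fixed field $\k$. For
a poset $Q$ with order complex $\De(Q)$, put
$$\tb_i(Q)=\dim\tilde H_i(\De(Q)),\qquad \tb(Q)=\sum_{i\ge-1}\tb_i(Q).$$
Thus $\tb(\emptyset)=1$. For a bounded poset $P$ let
$\bar P=P\setminus\{\hz,\ho\}$, and let $r(x)$ and $r^*(x)$ be the lengths of
$[\hz,x]$ and $[x,\ho]$. As in \cite{bww}, SCM and SHCM stand for sequentially
Cohen-Macaulay and sequentially homotopy Cohen-Macaulay.

\begin{ddef}{\rm
\begin{itemize}
\item[]
\item[(i)] A \emph{lattice in} a poset $P$ is a subset $L\subseteq P$, with at
least two elements, that is a lattice in the induced order. Its joins and meets
need not be those of $P$. We write $\beta(L)=\tb(\bar L)$, so that
$|\mu_L(\hz,\ho)|\le\beta(L)$. Let $m(P)$ be the maximum of $\beta(L)$ over all
lattices $L$ in $P$.
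\item[(ii)] The \emph{truncations} of a bounded poset $P$ are the subposets
$$P^{j,k}=\{x\in P\mid r(x)\ge j,\ r^*(x)\ge k\}.$$
Let $\tau(P)$ be the maximum of $\tb(P^{j,k})$ over $j,k\ge1$.
\end{itemize}}
\end{ddef}

A bounded poset is \emph{flag-transitive} if its automorphism group acts
transitively on its maximal chains.

\begin{thm}\label{main}
Let $P$ be a lattice of length $\ell\ge2$.
\begin{itemize}
\item[(i)] $\tau(P)\le m(P)\le 2(\ell+1)(\ell+2)(\tau(P)+1)$.
\item[(ii)] If $P$ is shellable and flag-transitive, then $m(P)=\tau(P)$.
\end{itemize}
If $P$ is S(H)CM, then $\tau(P)=\beta(L)$ for an S(H)CM lattice $L$ in $P$.
\end{thm}

Nothing is assumed about the competing lattices in $P$. They need not be pure,
and they may have homology in many degrees. The lattice property itself cannot
be dropped. Selecting every other rank of $B_n$ gives a M\"obius number that
counts alternating permutations, whereas $m(B_n)\le3^n$.

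The paper has the following plan. Section~\ref{retr} reduces the problem to
convex subsets. Section~\ref{prod} proves the product inequality. It contains
the bound of Reiner and Welker \cite{rw} on the order dimension of a lattice,
and it gives a quadratic bound for lattices in a modular lattice.
Section~\ref{trunc} proves part (i) of Theorem~\ref{main} and determines the
growth of $m(P^N)$ for every lattice $P$. Section~\ref{ranks} proves part (ii)
and treats $B_n$ and $B_n(q)$. The appendix corrects a statement in \cite{bww}
on which the results used here do not depend.

\section{Retracts and convex subsets}\label{retr}

We start from the classical fact that a complete lattice is a retract of every
poset containing it; see Banaschewski and Bruns \cite{bb}.

\begin{lem}\label{rho}
Let $L$ be a lattice in $P$. For $z\in P$, let $\rho(z)$ be the join in $L$ of
the set $\{x\in L\mid x\le z\}$. Then $\rho:P\to L$ is order preserving and
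restricts to the identity on $L$.
\end{lem}

\begin{proof}
The set grows with $z$. If $z\in L$, then $z$ is its largest element.
\end{proof}

A subset $C$ of $P$ is \emph{convex} if $x\le z\le y$ and $x,y\in C$ imply
$z\in C$. Truncations are convex.

\begin{prop}\label{convex}
Let $P$ be a bounded poset.
\begin{itemize}
\item[(i)] For every lattice $L$ in $P$ there is a convex set
$C\subseteq\bar P$ such that $\De(\bar L)$ is a retract of $\De(C)$. In
particular, $\tb_i(\bar L)\le\tb_i(C)$ for all $i$.
\item[(ii)] If $P$ is a lattice and $C\subseteq\bar P$ is convex, then
$C\cup\{\hz,\ho\}$ is a lattice in $P$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $C$ consist of all $z$ with $x\le z\le y$ for some $x,y\in\bar L$. This
is a convex subset of $\bar P$ containing $\bar L$. For such $z$ we have
$x\le\rho(z)\le y$. Hence $\rho$ maps $C$ to $\bar L$.

(ii) Let $x,y\in C$. If they have a common upper bound in $C$, then their join
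in $P$ belongs to $C$ by convexity. Otherwise $\ho$ is their only upper bound in
$C\cup\{\hz,\ho\}$. So joins exist, and there is a least element.
\end{proof}

\section{Products}\label{prod}

For $x\le y$ in a poset $P$, let $C^P(x,y)$ be the relative simplicial chain
complex of the pair
$$\bigl(\De[x,y],\ \De(x,y]\cup\De[x,y)\bigr).$$
Its basis in degree $i$ consists of the chains $x=z_0<\dots<z_i=y$. Let
$\beta_i^P(x,y)$ be the dimension of its $i$th homology. For $x<y$ this equals
$\tb_{i-2}$ of the open interval $(x,y)$. For $x=y$ it is $1$ in degree $0$ and
$0$ in other degrees. Define
$$E(P;t)=\sum_{x\le y}\ \sum_i\beta_i^P(x,y)\,t^i,\qquad E(P)=E(P;1).$$
This is the Hilbert series of the Ext-algebra of the incidence algebra of $P$
(see \cite{ci}), although we shall not use that fact. We always have
$E(P)\ge\sum_{x\le y}|\mu(x,y)|$, with equality when $P$ is Cohen-Macaulay.
Also $\beta(L)\le E(L)$ for every lattice $L$.

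\begin{lem}\label{mult}
$E(P\times Q;t)=E(P;t)\,E(Q;t)$.
\end{lem}

\begin{proof}
The order complex of $[x,y]\times[x',y']$ is the standard triangulation of
$\De[x,y]\times\De[x',y']$. A chain in it misses $(x,x')$ exactly when its first
projection misses $x$ or its second projection misses $x'$. The same holds for
$(y,y')$. So the pair that defines $C^{P\times Q}((x,x'),(y,y'))$ is the product
of the pairs that define $C^P(x,y)$ and $C^Q(x',y')$. Apply the K\"unneth
formula and sum over all intervals.
\end{proof}

The next inequality resembles that of Kalai and Meshulam \cite{km} for
intersections of simplicial complexes.

\begin{thm}\label{mono}
Let $P_1,\dots,P_N$ be arbitrary posets, and let $L$ be a lattice in
$P_1\times\dots\times P_N$. Then, coefficientwise,
$$E(L;t)\le E(P_1;t)\cdots E(P_N;t).$$
\end{thm}

\begin{proof}
By Lemma~\ref{mult} it suffices to treat a lattice $L$ in a single poset $P$.
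Let $\rho$ be as in Lemma~\ref{rho}. For $x\le y$ in $L$, put
$$X=\De(\rho^{-1}[x,y]),\qquad
X_0=\De(\rho^{-1}(x,y])\cup\De(\rho^{-1}[x,y)).$$
The inclusion and $\rho$ are simplicial maps between $(X,X_0)$ and the pair that
defines $C^L(x,y)$. Their composite is the identity on the latter pair. Hence
$\beta_i^L(x,y)\le\dim H_i(X,X_0)$.

The chain complex of $(X,X_0)$ has as a basis the chains $z_0<\dots<z_i$ of $P$
with $\rho(z_0)=x$ and $\rho(z_i)=y$. Filter it by the cardinality of the
interval $[z_0,z_i]$ of $P$. Deleting an endpoint of a chain lowers this
cardinality, and deleting any other element preserves it. The associated graded
complex is therefore the direct sum of the complexes $C^P(u,v)$ with $u\le v$,
$\rho(u)=x$ and $\rho(v)=y$. It follows that
$$\beta_i^L(x,y)\le
\sum_{\substack{u\le v\\ \rho(u)=x,\ \rho(v)=y}}\beta_i^P(u,v).$$
When we sum over $x\le y$, each interval of $P$ occurs exactly once.
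\end{proof}

A chain with $n$ elements has $E=n+(n-1)t$. Thus for a lattice $L$ in a product
of $d$ chains, $E(L;t)$ has degree at most $d$. This recovers the theorem of
\cite{rw} that $\tb_i(\bar L)\ne0$ forces $L$ to have order dimension at least
$i+2$. For a lattice in $B_n$ we get $E(L;t)\le(2+t)^n$.

\begin{cor}\label{modular}
If $L$ is a lattice in a modular lattice $M$, then $E(L)\le|M|^2$. The exponent
$2$ cannot be lowered.
\end{cor}

\begin{proof}
For an interval $J$ of $M$, let $c(J)$ be the number of ordered pairs of
complementary elements of $J$. A pair $(x,y)\in M^2$ is complementary in exactly
one interval, namely $[x\wedge y,x\vee y]$. So $\sum_Jc(J)=|M|^2$. Modular
lattices are Cohen-Macaulay \cite{bj}. By Theorem~\ref{mono} it therefore
suffices to show that $|\mu(J)|\le c(J)$, where $\mu(J)$ is the M\"obius number
of $J$.

If $\mu(J)\ne0$, then $J$ is complemented. It is then a product of two-element
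chains and projective geometries \cite{bi}. Both $|\mu|$ and $c$ are
multiplicative, and the inequality is clear for a two-element chain. A
projective geometry of rank $d\ge2$ and order $q$ has $|\mu|=q^{\binom d2}$. It
has at least $q^{k(d-k)}$ elements of rank $k$, each with $q^{k(d-k)}$
complements. For $k=\lfloor d/2\rfloor$ we have $2k(d-k)\ge\binom d2$, which
proves the inequality.

For sharpness take $L=M=B_d(q)$. It has at most $4(d+1)q^{d^2/4}$ elements, and
$E(L)\ge q^{\binom d2}$.
\end{proof}

\section{Truncation}\label{trunc}

Theorem~\ref{mono} bounds the homology of one lattice by that of all intervals
of $P$ together. We now show that a single truncation nearly attains this bound.

\begin{thm}\label{tr}
If $P$ is a bounded poset of length $\ell$, then
$$E(P)\le2(\ell+1)(\ell+2)(\tau(P)+1).$$
\end{thm}

\begin{proof}
Fix $j,k\ge0$, and put
$$X=\De(P^{j,k}),\qquad X'=\De(P^{j+1,k}),\qquad X''=\De(P^{j,k+1}).$$
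Then $X'\cap X''=\De(P^{j+1,k+1})$.

Along a chain, $r$ strictly increases and $r^*$ strictly decreases. So the faces
of $X$ outside $X'\cup X''$ are exactly the chains $z_0<\dots<z_i$ of $P$ with
$r(z_0)=j$ and $r^*(z_i)=k$. Deleting an endpoint of such a chain gives a face
of $X'\cup X''$. Hence the chain complex of $(X,X'\cup X'')$ is the direct sum
of the complexes $C^P(u,v)$ with $u\le v$, $r(u)=j$ and $r^*(v)=k$.

By the exact sequence of the pair and the Mayer--Vietoris sequence,
$\dim H_*(X,X'\cup X'')$ is at most the sum of the total unreduced Betti numbers
of $X$, $X'$, $X''$ and $X'\cap X''$. A truncation with an index equal to $0$ is
empty or contains $\hz$ or $\ho$. So each of these four numbers is at most
$\tau(P)+1$, and
$$\sum_{\substack{u\le v\\ r(u)=j,\ r^*(v)=k}}\ \sum_i\beta_i^P(u,v)
\le4(\tau(P)+1).$$
If $u\le v$, then $r(u)+r^*(v)\le\ell$. Thus only $\binom{\ell+2}2$ pairs
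$(j,k)$ contribute to $E(P)$.
\end{proof}

We use three results of \cite{bww}. A product of S(H)CM posets with least
elements is S(H)CM \cite[Corollary~3.8]{bww}. A truncation of a bounded S(H)CM
poset is S(H)CM \cite[Theorem~4.7]{bww}. An ordinal sum is S(H)CM if and only if
its summands are \cite[Corollary~3.4]{bww}, so attaching bounds preserves the
property. These operations also preserve purity.

\begin{proof}[Proof of Theorem~\ref{main}, except part {\rm(ii)}]
For $j,k\ge1$, the poset $P^{j,k}\cup\{\hz,\ho\}$ is a lattice in $P$ by
Proposition~\ref{convex}(ii). It is S(H)CM if $P$ is. Together with
Theorem~\ref{mono} this gives
\begin{equation}\label{sandwich}
\tau(P)\le m(P)\le E(P).
\end{equation}
Now apply Theorem~\ref{tr}.
\end{proof}

For example, in the partition lattice $\Pi_n$ we have $\sum_y|\mu(x,y)|=k!$ when
$x$ has $k$ blocks. So $E(\Pi_n)$ is the number of ordered partitions of an
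$n$-set, and $m(\Pi_n)$ lies within a factor $O(n^2)$ of this number.

In powers of a lattice the polynomial factor becomes negligible.

\begin{cor}\label{growth}
For every lattice $P$ with at least two elements,
$$\lim_{N\to\infty}m(P^N)^{1/N}=\lim_{N\to\infty}\tau(P^N)^{1/N}=E(P).$$
If $P$ is S(H)CM, then this growth rate is attained by S(H)CM lattices. If $P$
is Cohen-Macaulay, then it equals $\sum_{x\le y}|\mu(x,y)|$, and it is attained
by the absolute M\"obius numbers of Cohen-Macaulay lattices.
\end{cor}

\begin{proof}
Let $\ell$ be the length of $P$. By Lemma~\ref{mult}, Theorem~\ref{tr} and
\eqref{sandwich},
\begin{equation}\label{power}
\tau(P^N)\le m(P^N)\le E(P)^N\le2(N\ell+1)(N\ell+2)(\tau(P^N)+1).
\end{equation}
Since $\tau(P^N)\ge1$, taking $N$th roots gives the limits. The other statements
follow from the closure properties above.
\end{proof}

It follows that any polynomial bound on $\beta$ improves itself.

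\begin{cor}\label{self}
Let $\mathcal C$ be the class of all lattices, or of all Cohen-Macaulay, SCM or
SHCM lattices. Suppose there are constants $K,c\ge0$ such that
$\beta(L)\le K|L|^c$ for all $L\in\mathcal C$. Then $E(L)\le|P|^c$ for every
$P\in\mathcal C$ and every lattice $L$ in $P$, whether or not $L\in\mathcal C$.
\end{cor}

\begin{proof}
Let $j,k\ge1$. With bounds attached, $(P^N)^{j,k}$ belongs to $\mathcal C$ and
has at most $|P|^N$ elements. So $\tau(P^N)\le K|P|^{Nc}$. Taking $N$th roots in
\eqref{power} gives $E(P)\le|P|^c$. Now use Theorem~\ref{mono}.
\end{proof}

\section{Intervals of ranks}\label{ranks}

The equality $m(P)=\tau(P)$ can fail for shellable lattices. Let $\bar P$ have
atoms $p,p_1,\dots,p_k$ and coatoms $l,l_1,\dots,l_k$, where $k\ge2$. Let all
atoms lie below $l$, and let $p$ lie below all coatoms. Then $\De(\bar P)$ is a
tree and $\tau(P)=k$. But the antichain $\{p_1,\dots,p_k,l_1,\dots,l_k\}$ shows
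that $m(P)\ge2k-1$. We shall see that symmetry rules this out.

Recall from \cite{bw} that a shelling $F_1,F_2,\dots$ of a complex $\De$, pure
or not, has a \emph{restriction map} $R$. The faces of $F_j$ that lie in no
earlier facet are the sets $G$ with $R(F_j)\subseteq G\subseteq F_j$.

\begin{lem}\label{shell}
Let $\De$ be shellable with restriction map $R$, and let $Q$ be a set of
vertices. Then $\dim\tilde H_i$ of the subcomplex induced on $Q$ is at most the
number of facets $F$ with $R(F)=F\cap Q$ and $|R(F)|=i+1$.
\end{lem}

\begin{proof}
The shelling filters the augmented chain complex of the induced subcomplex. The
quotient that belongs to $F$ is spanned by the faces $G$ with
$R(F)\subseteq G\subseteq F\cap Q$. It is zero if $R(F)\not\subseteq Q$.
Otherwise it is a shift of the augmented chain complex of the simplex on
$(F\cap Q)\setminus R(F)$. This is acyclic unless $R(F)=F\cap Q$, and in that
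case it is one-dimensional, in degree $|R(F)|-1$.
\end{proof}

Now let $P$ be bounded, pure and shellable, of length $\ell\ge2$. Let
$\mathcal F$ be the set of maximal chains of $\bar P$, and fix a shelling of
$\De(\bar P)$. For $S\subseteq\{1,\dots,\ell-1\}$, let $h_S$ be the number of
$F\in\mathcal F$ such that $R(F)$ has rank set $S$.

Take $Q$ in Lemma~\ref{shell} to be the rank-selected subposet $P_S$. All
contributions then lie in degree $|S|-1$, so none of them cancel. This recovers
the well-known fact that the homology of $P_S$ is concentrated in that degree
and has dimension $h_S$.

For $Q\subseteq\bar P$ and $F\in\mathcal F$, let $S_Q(F)$ be the set of ranks of
the elements of $F\cap Q$. The following averaging argument is modelled on
Lubell's proof of Sperner's theorem \cite{lu}.

\begin{lem}\label{average}
If $P$ is shellable and flag-transitive, then for all $Q\subseteq\bar P$ and all
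$i$,
$$\tb_i(Q)\le\frac1{|\mathcal F|}
\sum_{\substack{F\in\mathcal F\\ |S_Q(F)|=i+1}}h_{S_Q(F)}.$$
\end{lem}

\begin{proof}
Let $g$ be an automorphism of $P$. The rank set of $F\cap gQ$ is
$S_Q(g^{-1}F)$, and a subset of $F$ is determined by its rank set. By
Lemma~\ref{shell}, $\tb_i(Q)=\tb_i(gQ)$ is at most the number of $F$ for which
$R(F)$ has $i+1$ elements and has rank set $S_Q(g^{-1}F)$.

Average over $g$. For each fixed $F$, the chain $g^{-1}F$ is uniformly
distributed on $\mathcal F$. So $|\mathcal F|\,\tb_i(Q)$ is at most the number
of pairs $(F,F')$ such that $|S_Q(F')|=i+1$ and $R(F)$ has rank set $S_Q(F')$.
For a given $F'$ there are $h_{S_Q(F')}$ choices of $F$.
\end{proof}

For $0\le i\le\ell-2$, let $M_i$ be the maximum of $h_S$ over all intervals
$S=\{a,a+1,\dots,a+i\}$ contained in $\{1,\dots,\ell-1\}$.

\begin{thm}\label{lym}
Let $P$ be a bounded, shellable and flag-transitive poset of length $\ell\ge2$.
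For every lattice $L$ in $P$ there are numbers $p_i\ge0$ such that
$$\sum_{i=0}^{\ell-2}p_i\le1\qquad\text{and}\qquad
\tb_i(\bar L)\le p_iM_i\quad(0\le i\le\ell-2).$$
If $P$ is a lattice, then the convex hull of the vectors
$(\tb_0(\bar L),\dots,\tb_{\ell-2}(\bar L))$ is the convex hull of $0$ and the
vectors $M_i\mathbf e_i$, where the $\mathbf e_i$ are the unit vectors.
\end{thm}

\begin{proof}
Let $C$ be the convex set of Proposition~\ref{convex}(i). By convexity, $S_C(F)$
is empty or an interval of ranks for every $F\in\mathcal F$. Let $p_i$ be the
proportion of chains $F$ with $|S_C(F)|=i+1$. Lemma~\ref{average} gives
$\tb_i(\bar L)\le\tb_i(C)\le p_iM_i$.

If $P$ is a lattice, then $M_i\mathbf e_i$ is attained by an interval of ranks,
by Proposition~\ref{convex}(ii). The zero vector is attained by a chain with
three elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
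The nonempty truncations $P^{j,k}$ with $j,k\ge1$ are the intervals of ranks in
$\bar P$. So $\tau(P)=\max(1,M_0,\dots,M_{\ell-2})$. If $\bar L$ is empty, then
$\beta(L)=1$. Otherwise Theorem~\ref{lym} gives $\beta(L)\le\max_iM_i$.
\end{proof}

The lattices $B_n$ and $B_n(q)$ are flag-transitive and shellable \cite{bj}. For
$B_n$, the number $h_S$ counts the permutations $\pi$ of $\{1,\dots,n\}$ with
descent set $S$. For $B_n(q)$, it is the sum of $q^{\operatorname{inv}\pi}$ over
the same permutations \cite[Section~3.13]{st}. The descent set of $\pi$ is
$\{a,\dots,b\}$ precisely when
\begin{equation}\label{shape}
\pi_1<\dots<\pi_a>\dots>\pi_{b+1}<\dots<\pi_n.
\end{equation}

\begin{cor}\label{boolean}
Let $n\ge2$. Among the lattices in $B_n$, the maxima of $\beta(L)$ and of
$|\mu_L(\hz,\ho)|$ coincide. Both equal the maximum, over
$1\le a\le b\le n-1$, of the number of permutations satisfying \eqref{shape}.
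This number is $\Theta(3^n/n)$.
\end{cor}

\begin{proof}
Only the estimate remains to be proved. Let $T_n$ be the largest trinomial
coefficient of order $n$. By Stirling's formula $T_n=\Theta(3^n/n)$. A
permutation \eqref{shape} is determined by the sets of entries in its first $a$,
next $b+1-a$, and last $n-b-1$ positions. So there are at most $T_n$ of them.
The number of those with $\pi_a=n$ and $\pi_{b+1}=1$ is
$\binom{n-2}{a-1,\ b-a,\ n-b-1}$, which is $T_{n-2}$ for suitable $a$ and $b$.
\end{proof}

By \cite{syz} the best interval is the middle third. So the middle third of
$B_n$ is extremal among all lattices formed by subsets of an $n$-set under
inclusion.

\begin{cor}\label{subspace}
Let $n\ge2$. Every lattice $L$ in $B_n(q)$ satisfies
$\beta(L)\le q^{\binom n2}$, and equality holds for $L=B_n(q)$.
\end{cor}

\begin{proof}
We show that $h_S\le q^{\binom n2}$ for $S=\{a,\dots,b\}$. A permutation
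\eqref{shape} is determined by the two sets
$$A=\{\pi_1,\dots,\pi_{a-1}\},\qquad Z=\{\pi_{b+2},\dots,\pi_n\}.$$
We count its non-inversions.

An entry $v\in A$ precedes all $n-v$ larger values. The numbers $n-v$ are
distinct, and they are positive because $v<\pi_a$. Every other non-inversion
consists of an entry $u\notin A$ followed by a larger entry $w\in Z$. For each
$w\in Z$ there are $c(w)=|\{u\notin A\mid u<w\}|$ of these. The numbers $c(w)$
are distinct, and they are positive because $\pi_{b+1}<w$. Together with $A$
they determine $Z$. Hence $h_S\le q^{\binom n2}e_{a-1}e_{n-b-1}$, where
$$e_j=\sum_{0<c_1<\dots<c_j}q^{-(c_1+\dots+c_j)}
=\prod_{i=1}^j\frac1{q^i-1}\le1.$$
For $S=\{1,\dots,n-1\}$ we have $h_S=q^{\binom n2}$. Now apply
Theorem~\ref{main}(ii).
\end{proof}

\section*{Appendix: Walker's Theorem}

Intervals of ranks also occur in a theorem of Walker that is presented as
Theorem~5.2 of \cite{bww}. Its homotopy version says that a pure poset is
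homotopy Cohen-Macaulay if every interval of ranks selects a spherical subposet.
Here a $d$-dimensional complex is \emph{spherical} if it is $(d-1)$-connected.

The proof in Appendix~I of \cite{bww} uses the claim that $X$ is
$(n-1)$-connected whenever its suspension is $n$-connected. That claim fails for
spaces with a nontrivial perfect fundamental group, and so does the conclusion.

\begin{propA}
There is a pure poset $P$ with four ranks that is not homotopy Cohen-Macaulay,
although $P_S$ is spherical for every nonempty set of ranks $S$.
\end{propA}

\begin{proof}
Triangulate the Poincar\'e homology $3$-sphere. Let $Q$ be the poset of its
vertices, edges and triangles, with ranks $1,2,3$. Then $Q$ is Cohen-Macaulay
over $\Z$. So $Q_S$ is $(|S|-2)$-acyclic over $\Z$ for each nonempty
$S\subseteq\{1,2,3\}$. But $\De(Q)$ is not simply connected.

Form $P$ by adding three elements to $Q$:
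\begin{itemize}
\item $c$, of rank $3$, above all elements of ranks $1$ and $2$;
\item $y$, of rank $4$, above all of $Q$ but not above $c$;
\item $z$, of rank $4$, above all of $Q\cup\{c\}$.
\end{itemize}
Then $P$ is pure. The link of $y$ is $\De(Q)$, so $P$ is not homotopy
Cohen-Macaulay.

If $|S|=1$, then $P_S$ is nonempty and hence spherical. Let
$S\subseteq\{1,2,3\}$. If $|S|=2$, then $P_S$ is connected, since $Q_S$ is. For
$S=\{1,2,3\}$, the complex $\De(P_S)$ is $\De(Q)$ with a cone attached along
$\De(Q_{\{1,2\}})$. The latter is the subdivided $1$-skeleton of the
triangulation, so $\De(P_S)$ is simply connected.

Finally, for nonempty $S\subseteq\{1,2,3\}$ we have
$$\De(P_{S\cup\{4\}})=\bigl(z*\De(P_S)\bigr)\cup\bigl(y*\De(Q_S)\bigr).$$
The two cones meet in $\De(Q_S)$, so their union is homotopy equivalent to the
suspension of $\De(Q_S)$. It is therefore $(|S|-1)$-acyclic, and it is simply
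connected when $|S|\ge2$. By the Hurewicz theorem it is $(|S|-1)$-connected.
\end{proof}

The same poset satisfies conditions (2)--(5) of \cite[Corollary~5.3]{bww} in
their homotopy form, but not condition (1). The homology versions of both
statements are not affected.

\end{document}
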